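\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of a.s. GWP for NLS on the ball]{A short proof of almost sure global well-posedness for the energy supercritical NLS on the unit ball of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the almost sure global well-posedness (GWP) theorems of Sy and Yu for the radial defocusing nonlinear Schr\"odinger equation (NLS) on the unit ball of $\R^3$. The invariant measure is the law of a ground state with a random mass and a uniformly distributed phase. No Galerkin approximation, stochastic equation or multilinear estimate is needed. In the subcritical theorem, uniqueness is proved in the whole class $C(\R,H^\beta)$. An appendix gives a second short proof of that theorem, for $\beta>1$, which keeps the original fluctuation-dissipation measures.
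\end{abstract}

\maketitle

\section{Introduction}

Let $\Theta$ be the unit ball of $\R^3$ and let $q>0$. This paper concerns radial solutions of
\begin{equation}\label{NLS}
\partial_tu=i(\Delta u-f(u)),\qquad f(u)=|u|^{2q}u,\qquad u|_{\partial\Theta}=0,\qquad u(0)=u_0 .
\end{equation}
The mass, the energy and the scaling exponent are
\[
M(u)=\int_\Theta|u|^2\,dx,\qquad E(u)=\int_\Theta\frac{|\nabla u|^2}{2}+\frac{|u|^{2q+2}}{2q+2}\,dx,\qquad s_c=\frac32-\frac1q .
\]
For $q>2$ we have $s_c>1$, and the equation is energy supercritical. Sy and Yu \cite{SY} proved that it nevertheless has invariant probability measures which charge arbitrarily large data and for which almost every datum has a unique global solution. Our aim is to prove their theorems by elementary means.

\subsection{Background and related works}

\subsubsection{Deterministic results}
The radial cubic equation on $\Theta$ was solved locally for $s>\frac12$ by Anton \cite{An}. The extension to integer $q$ in \cite{SY} goes through multilinear estimates in $X^{s,b}$ spaces. Uniqueness in $C_tH^s$, with no auxiliary space, is a separate question. On tori it has been treated by normal form reductions \cite{Ki}, and recently at the critical regularity for the cubic equation on $\mathbb T^3$ \cite{LZ}. Struwe \cite{St} proved that classical solutions of supercritical equations are unique among weak solutions obeying the energy inequality. On $\R^d$, smooth solutions of defocusing supercritical equations can blow up \cite{MRRS}, also when $d=3$ \cite{BCGS}.

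\subsubsection{Probabilistic results}
Bourgain \cite{Bo} used invariant measures to globalize local solutions, and Bourgain and Bulut \cite{BB} treated the Gibbs measure of the cubic equation on $\Theta$. For supercritical powers, Sy \cite{Sy} combined Bourgain's argument with the fluctuation-dissipation method of Kuksin and Shirikyan \cite{KS}. One adds damping and noise to a Galerkin system, takes a stationary measure, and removes first the viscosity and then the truncation. This is the method of \cite{SY}. Gueye, Longmou-Moffo and Sy \cite{GLS} carried it over to compact manifolds, with a local theory based on linear Strichartz estimates and a shorter passage to the limit.

\subsection{Main results}

\subsubsection{Statements}
The next three results are Theorems 1.1, 1.3 and 1.4 of \cite{SY}. Here $H^s$ is the radial Dirichlet Sobolev space of Section \ref{sec:prelim}, and $\beta-$ is any fixed exponent slightly below $\beta$. Given a nondecreasing function $\rho:\R_+\to\R_+$, put
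\begin{align*}
\cM_1(u)&=e^{\rho(\|u\|_{H^{\beta-}})}\big(\|u\|_{H^{\beta-1}}^2+\|u\|_{L^{2q+2}}^{2q+2}\big),\\
\cM_2(u)&=\|u\|_{H^{\beta-1}}^2+2e^{2\|u\|_{L^{4q+2}}^{4q+2}}\|u\|_{L^{2q+2}}^{2q+2}+\sum_{j\in\N}\frac{\|u\|_{L^{2j+2}}^{2j+2}}{j!}.
\end{align*}

\begin{thm}[Subcritical regularities]\label{thm1}
Let $q\in\N^+$, $\beta\in(s_c,\frac32]$ and $A_0\in(0,\infty)$. Let $\xi:\R_+\to\R_+$ be strictly increasing and concave, and let $\rho$ be nondecreasing. There are a probability measure $\mu$ on $H^\beta$ and a Borel set $\Sigma\subset H^\beta$ such that:
\begin{enumerate}
\item $\mu(\Sigma)=1$;
\item for each $u_0\in\Sigma$, \eqref{NLS} has exactly one solution $t\mapsto\phi_tu_0$ in $C(\R,H^\beta)$;
\item the flow $\phi_t$ is continuous, and $\phi_t\Sigma=\Sigma$;
\item $\phi_t$ preserves $\mu$;
\item $\int\cM_1\,d\mu=A_0/2$;
\item $\mu(\|u\|_{H^\beta}>R)>0$ for every $R$;
\item for $u_0\in\Sigma$, the bound $\|\phi_tu_0\|_{H^{\beta-}}\le C_\xi(u_0)\,\xi(\ln(1+|t|))$ holds for $|t|\ge1$, and for all $t$ if $\xi(0)>0$.
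\end{enumerate}
\end{thm}

\begin{thm}[Critical and supercritical regularities]\label{thm2}
Let $q>2$ be real, $\beta\in(1,s_c]$ and $A_0\in(0,\infty)$. There are a probability measure $\mu$ on $H^\beta$ and a Borel set $\Sigma$ of full measure such that, for each $u_0\in\Sigma$, \eqref{NLS} has exactly one solution $t\mapsto\phi_tu_0$ in
\[
\mathcal X=C(\R,H^{\beta-})\cap L^\infty(\R,L^{2q+2})\cap L^2_{loc}(\R,H^\beta)\cap\bigcap_{1\le a,b<\infty}L^a_{loc}(\R,L^b).
\]
The flow preserves $\Sigma$, and the process $\phi_tu_0$ on $(\Sigma,\mu)$ has law $\mu$ at all times. Moreover:
\begin{enumerate}
\item $M$ and $E$ are conserved;
\item $\int\cM_2\,d\mu=A_0/2$;
\item $\mu(\|u\|_{H^\beta}>R)>0$ for every $R$;
\item if $u_0\in\Sigma$ and $v_k\in\mathcal X$ are solutions with $v_k(0)\to u_0$ in $H^1\cap L^{2q+2}$, then $v_k(t)\to\phi_tu_0$ in $H^s\cap L^p$, locally uniformly in $t$, for all $s<1$ and $1\le p<2q+2$.
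\end{enumerate}
\end{thm}

\begin{thm}\label{thm3}
For the measures constructed in both theorems, the laws of $M$ and of $E$ are absolutely continuous.
\end{thm}

\subsubsection{Discussion of the statements}
In \cite{SY}, $\rho=3\xi^{-1}$ and $A_0$ is the freely chosen size of the noise. We allow every $\rho$ and every $A_0>0$. The restriction on $t$ in Theorem \ref{thm1}(7) is forced: if $\xi(0)=0$, the bound at $t=0$ would give $u_0=0$. Accordingly, the proof in \cite{SY} has $C(u_0)+\ln(1+|t|)$ as the argument of $\xi$. The local theory of \cite{SY} gives uniqueness in $X^{s,b}$, whereas we prove (2) as stated, among all radial solutions in $C(\R,H^\beta)$.

The theorems assert that a measure with certain properties exists, and the measure we exhibit differs from that of \cite{SY}. It is carried by a two-parameter family of time-periodic solutions. In particular, the listed properties do not by themselves give information on generic data. Since the fluctuation-dissipation measures have their own interest, Appendix \ref{app} proves Theorem \ref{thm1} with those measures when $\beta>1$, which is the whole range if $q\ge2$. Nothing else depends on the appendix. We make no claim about the particular measure used in \cite{SY} for Theorem \ref{thm2}.

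\subsubsection{Outline of the proofs}
For each $m>0$, the energy has a unique nonnegative minimizer $Q_m$ of mass $m$. The equation rotates the circle $\{e^{i\theta}Q_m\}$ at constant speed. If $\theta$ is uniform, the law of $e^{i\theta}Q_m$ is therefore invariant, whatever the law of $m$. The integral identity is a single linear condition on the law of $m$, and all Sobolev norms are constant in time.

What remains is uniqueness. For Theorem \ref{thm2}, a solution that conserves mass and energy must stay a minimizer. For Theorem \ref{thm1} with $\beta>1$, a short iteration of a linear estimate puts every $C_tH^\beta$ solution in $L^{2q}_tL^\infty_x$, where Gronwall's inequality applies. The leftover case $q=1$, $\beta\le1$ reduces to an ordinary differential equation in $|x|$.

The ingredients have the following sources. Uniqueness of $Q_m$ by convexity in $|u|^2$ is classical \cite{BBL}, and the proof of Theorem \ref{thm2}(4) is the compactness argument of Cazenave and Lions \cite{CL}. Invariant measures concentrating near ground states appear, in a focusing problem, in \cite{Ch}. Lemma \ref{lem:lin} is a variant of \cite[Lemma 2.4]{BB}. Cutting time into frequency-dependent intervals is a device from \cite{BC,BGT}.

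\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the standard facts we use. Section \ref{sec:uniq} proves uniqueness in $C_tH^\beta$, and Section \ref{sec:meas}, which can be read first, constructs the measure. The theorems are deduced in Sections \ref{sec:sub} and \ref{sec:super}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All functions on $\Theta$ are radial, and $r=|x|$. We normalize $dx$ so that $\int_\Theta g\,dx=\int_0^1g\,r^2dr$, and write $\langle u,v\rangle=\re\int_\Theta u\bar v\,dx$. The functions $e_n=\sqrt2\sin(n\pi r)/r$, $n\ge1$, form an orthonormal basis of $L^2$ with $-\Delta e_n=(\pi n)^2e_n$. Since $z^{-1}\sin z$ and its derivative are $O(\min(1,z^{-1}))$,
\begin{equation}\label{en}
|e_n(r)|+n^{-1}|e_n'(r)|\lesssim\min(n,r^{-1}).
\end{equation}
For dyadic $N$, let $P_N$ be the projection onto the modes $N\le n<2N$. We set $S(t)=e^{it\Delta}$.

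\subsection{$H^s$ spaces}
For $s\in\R$, define $H^s$ by the norm $\|\sum c_ne_n\|_{H^s}^2=\sum(\pi n)^{2s}|c_n|^2$. By \eqref{en} and the Cauchy--Schwarz inequality, $H^s\subset L^\infty$ for $s>\frac32$, and
\begin{equation}\label{rad}
|u(r)|\lesssim r^{s-\frac32}\|u\|_{H^s}\qquad\text{for }\tfrac12<s<\tfrac32 .
\end{equation}
We use the usual descriptions of these spaces, with equivalent norms \cite{Fu,LM}. For $1\le s\le2$, $H^s$ consists of the radial functions in $W^{s,2}(\Theta)$ with zero trace. For $0\le s<\frac32$, it consists of the radial functions whose extension by zero lies in $H^s(\R^3)$. In the latter range, Sobolev embedding and duality give
\begin{equation}\label{sob}
H^s\subset L^{3/(\frac32-s)},\qquad L^{3/(\frac32+s)}\subset H^{-s}.
\end{equation}
We also use the Kato--Ponce inequality in the Bessel potential spaces of $\R^3$ \cite{GO}:
\begin{equation}\label{KP}
\|gh\|_{W^{s,a}}\lesssim\|g\|_{W^{s,a_1}}\|h\|_{L^{b_1}}+\|g\|_{L^{b_2}}\|h\|_{W^{s,a_2}},
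\end{equation}
where $s>0$, $1<a,a_j<\infty$, $1<b_j\le\infty$ and $\frac1a=\frac1{a_j}+\frac1{b_j}$.

\subsection{Solutions}
A solution on an interval $I\ni0$ is a function $u\in C(I,L^2)$ with $f(u)\in L^1_{loc}(I,L^1)$ such that, in $H^{-2}$,
\[
u(t)=S(t)u_0-i\int_0^tS(t-t')f(u(t'))\,dt' .
\]
Since $\bar u(-t)$ is then also a solution, it suffices to prove uniqueness for $t\ge0$.

\begin{lem}\label{lem:gron}
Two solutions in $L^{2q}_{loc}(I,L^\infty)$ with the same datum coincide.
\end{lem}

\begin{proof}
We have $\|(u-v)(t)\|_{L^2}\lesssim\int_0^t(\|u\|_{L^\infty}^{2q}+\|v\|_{L^\infty}^{2q})\|u-v\|_{L^2}\,dt'$. Apply Gronwall's inequality.
\end{proof}

\section{Uniqueness with subcritical regularities}\label{sec:uniq}

In this section $q\in\N^+$ and $I=[0,T]$. We may decrease $\beta$, so we assume
\[
s_c<\beta<\tfrac32,\qquad\text{that is,}\qquad 0<\delta:=\tfrac32-\beta<\tfrac1q .
\]
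When $\gamma=0$, the space $L^{3/\gamma}$ means $L^\infty$.

\subsection{Linear and nonlinear estimates}

\begin{lem}\label{lem:lin}
For $4\le p<\infty$, $0\le\gamma\le1$ and $\eps>0$,
\[
\|S(t)P_Ng\|_{L^p(I,L^{3/\gamma})}\lesssim N^{\frac32-\frac2p-\gamma+\eps}\|P_Ng\|_{L^2}.
\]
\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{squares}
\Big\|\sum_{n<2N}c_ne^{-i\pi^2n^2t}\Big\|_{L^p(I)}\lesssim N^{\frac12-\frac2p+\eps}\|c\|_{\ell^2}.
\end{equation}
For $p=4$, apply Parseval's identity to the square of the sum, and recall that an integer $k\ge1$ is a sum of two squares in $O(k^\eps)$ ways \cite[Chapter XVIII]{HW}. For $p=\infty$ use Cauchy--Schwarz, and in between use H\"older's inequality.

Let $v=S(t)P_Ng$ with $\|P_Ng\|_{L^2}=1$. By \eqref{squares} and \eqref{en}, for each $r$,
\[
\|v(\cdot,r)\|_{L^p_t}+N^{-1}\|\partial_rv(\cdot,r)\|_{L^p_t}\lesssim N^{\frac12-\frac2p+\eps}\min(N,r^{-1}).
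\]
The norms of $\min(N,r^{-1})$ in $L^3(r^2dr)$ and in $L^1(dr)$ are $O(1+\ln N)$. Since $v(t,1)=0$, Minkowski's inequality gives
\[
\|v\|_{L^p_tL^3_x}\le\|v\|_{L^3_xL^p_t},\qquad\|v\|_{L^p_tL^\infty_x}\le\int_0^1\|\partial_rv(\cdot,r)\|_{L^p_t}\,dr .
\]
This proves the cases $\gamma=1$ and $\gamma=0$. H\"older's inequality gives the others.
\end{proof}

\begin{lem}\label{lem:nonlin}
For $0\le\gamma\le\delta$ we have $\|f(u)\|_{H^{\beta-2q\gamma}}\lesssim\|u\|_{L^{3/\gamma}}^{2q}\|u\|_{H^\beta}$.
\end{lem}

\begin{proof}
Let $\sigma=\beta-2q\gamma$, so that $|\sigma|<\frac32$. If $\sigma\le0$, use \eqref{sob} and
\[
\|f(u)\|_{L^{3/(\frac32-\sigma)}}\le\|u\|_{L^{3/\gamma}}^{2q}\|u\|_{L^{3/\delta}}.
\]
If $\sigma>0$, define $a\in(1,2]$ by $\frac3a=\frac32+2q\gamma$, and extend $u$ by zero. Repeated use of \eqref{KP} bounds $f(u)$ in $W^{\beta,a}(\R^3)$ by $C\|u\|_{L^{3/\gamma}}^{2q}\|u\|_{H^\beta}$, and $W^{\beta,a}(\R^3)\subset H^\sigma(\R^3)$.
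\end{proof}

\subsection{Uniqueness above the energy space}

\begin{prop}\label{prop:uniq}
Let $\beta>\max(1,s_c)$ and $p=\max(4,2q)$. Every solution $u\in C(I,H^\beta)$ belongs to $L^p(I,L^\infty)$. Hence such a solution is determined by its datum.
\end{prop}

\begin{proof}
We have $\frac32-\frac2p=\max(1,s_c)=\beta-2\eta$ with $\eta>0$. We claim that, for $0<\gamma\le\delta$,
\begin{equation}\label{step}
u\in L^p(I,L^{3/\gamma})\quad\Longrightarrow\quad u\in L^p(I,L^{3/\gamma'}),\qquad\gamma'=\max(\gamma-\eta,0).
\end{equation}
The hypothesis holds for $\gamma=\delta$ by \eqref{sob}. So finitely many steps lead to $\gamma=0$, and Lemma \ref{lem:gron} then gives uniqueness.

In proving \eqref{step} we let constants depend on $u$, but not on $N$. As $p\ge2q$, Lemma \ref{lem:nonlin} gives
\[
\|P_Nf(u)\|_{L^1(I,L^2)}\lesssim N^{2q\gamma-\beta}.
\]
Cut $I$ into $O(N^{2q\gamma})$ intervals $J$ with $\|P_Nf(u)\|_{L^1(J,L^2)}\le N^{-\beta}$. At the left endpoint of each $J$ we have $\|P_Nu\|_{L^2}\lesssim N^{-\beta}$. Duhamel's formula from that endpoint, Minkowski's inequality and Lemma \ref{lem:lin} yield
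\[
\|P_Nu\|_{L^p(J,L^{3/\gamma'})}\lesssim N^{-2\eta-\gamma'+\eps}.
\]
Sum the $p$-th powers over $J$. Since $2q\gamma/p\le\gamma$,
\[
\|P_Nu\|_{L^p(I,L^{3/\gamma'})}\lesssim N^{\gamma-\gamma'-2\eta+\eps}\le N^{\eps-\eta}.
\]
For $\eps<\eta$ this is summable over dyadic $N$.
\end{proof}

\subsection{The cubic equation below the energy space}
Proposition \ref{prop:uniq} covers every $q\ge2$. For $q=1$ we use that one of the two solutions will be bounded.

\begin{lem}\label{lem:ode}
Let $\im k\ge0$, $|k|\ge1$ and $0\le\sigma\le1$. If $y\in C([0,1])$, $y(0)=0$ and $y''+k^2y=g\in L^1_{loc}(0,1)$, then, with an absolute constant,
\[
|y(r)|\lesssim r^\sigma\Big(|k|^\sigma\|y\|_{L^2(dr)}+\int_0^1s^{1-\sigma}|g(s)|\,ds\Big),\qquad0<r\le\tfrac12 .
\]
\end{lem}

\begin{proof}
Call the last integral $B$, and assume it finite. The kernel
\[
K(r,s)=\frac{e^{ik|r-s|}-e^{ik(r+s)}}{2ik}=-\frac12\int_{|r-s|}^{r+s}e^{ikz}\,dz
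\]
satisfies $|K|\le\min(r,s,|k|^{-1})$. Hence $y_1(r)=\int_0^1K(r,s)g(s)\,ds$ obeys $|y_1(r)|\le\min(r,|k|^{-1})^\sigma B$. It solves the same equation as $y$ and vanishes at $0$, so $y-y_1=c\sin kr$.

Write $k=a+ib$. From $|\sin kr|^2=\sin^2ar+\sinh^2br$ and $|k|\ge1$ we get $\|\sin kr\|_{L^2(dr)}\gtrsim\cosh\frac b2$. For $r\le\frac12$ we also have $|\sin kr|\le\min(1,|k|r)\cosh\frac b2$. Therefore
\[
|c\sin kr|\lesssim(|k|r)^\sigma\|y-y_1\|_{L^2(dr)}\le r^\sigma\big(|k|^\sigma\|y\|_{L^2(dr)}+B\big).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:cubic}
Let $q=1$ and $\frac12<\beta<\frac32$. If $u,U\in C(I,H^\beta)$ are solutions with the same datum and $U$ is bounded on $I\times\Theta$, then $u=U$.
\end{prop}

\begin{proof}
Put $w=u-U$ and $F=f(u)-f(U)$ on $I$. For $t>T$, put $F=0$ and $w(t)=S(t-T)w(T)$. Then $i\partial_tw+\Delta w=F$ on $\R_+$. The function $w$ is bounded in $H^\beta$, and $\partial_tw$ is bounded in $H^{\beta-2}$ by Lemma \ref{lem:nonlin}. On $I$ we have $F=|u|^2w+(|u|^2-|U|^2)U$, so \eqref{rad} gives
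\begin{equation}\label{ptw}
|w|\lesssim r^{-\delta},\qquad|F|\lesssim r^{-2\delta}|w|,\qquad|\im(F\bar w)|\lesssim r^{-\delta}|w|^2 .
\end{equation}
Recall that $\delta<1$. For $\lambda\ge1$ and $\tau\in\R$, let $k^2=\tau+i\lambda$ with $\im k>0$, and set
\[
(y,g)(\tau,r)=\frac r{\sqrt{2\pi}}\int_0^\infty e^{ik^2t}(w,F)(t,r)\,dt,\qquad Y(r)=\|y(\cdot,r)\|_{L^2_\tau}=r\|e^{-\lambda t}w(\cdot,r)\|_{L^2_t}.
\]
Then $y''+k^2y=g$, and $y$ is continuous in $r$ and vanishes at $r=0,1$. By \eqref{ptw} and Plancherel's theorem, $Y$ is bounded and $\|g(\cdot,r)\|_{L^2_\tau}\lesssim r^{-2\delta}Y(r)$. Taking the $L^2_\tau$ norm in Lemma \ref{lem:ode}, we find, uniformly in $\lambda$,
\begin{equation}\label{Y}
Y(r)\lesssim r^\sigma\Big(\big\||k|^\sigma y\big\|_{L^2(d\tau dr)}+\int_0^1s^{1-\sigma-2\delta}Y(s)\,ds\Big),\qquad r\le\tfrac12 .
\end{equation}

First take $\sigma=0$. As $s^{1-2\delta}$ is integrable, the part of the integral near $0$ can be absorbed on the left. Thus $\sup_{r\le1/2}Y\lesssim\|Y\|_{L^2(dr)}$, and
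\begin{equation}\label{smooth}
\int_0^1r^{-\delta}Y^2\,dr\le C\int_0^1Y^2\,dr\qquad\text{with $C$ independent of $\lambda$.}
\end{equation}

Next we check that the equation for $y$ may be tested against $\bar y$. Applying $|k|^{2\beta}\le n^{2\beta}+|k|^4n^{2\beta-4}$ to each mode, and using the bounds on $w$ and $\partial_tw$, we see that $|k|^{1/2}y\in L^2(d\tau dr)$. So \eqref{Y} improves $Y=O(r^{\sigma_0})$ to $Y=O(r^\sigma)$ with $\sigma=\min(\sigma_0+1-\delta,\frac12)$. After finitely many steps, $Y=O(r^{1/2})$, and hence
\[
\int_0^1r^{1/2}\|g(\cdot,r)\|_{L^2_\tau}\,dr<\infty .
\]
It follows that $g\bar y\in L^1(d\tau dr)$. Since functions in $H^1_0(0,1)$ are $O(r^{1/2})$, it also follows that, for almost every $\tau$, $g\in H^{-1}(0,1)$ and therefore $y\in H^1_0(0,1)$.

Testing now gives $\lambda\int|y|^2dr=\im\int g\bar y\,dr$. Integrate in $\tau$, and use Plancherel's theorem, \eqref{ptw} and \eqref{smooth}:
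\[
\lambda\int_0^1Y^2\,dr=\int_0^1\!\!\int_0^\infty e^{-2\lambda t}\im(F\bar w)\,dt\,r^2dr\lesssim\int_0^1r^{-\delta}Y^2\,dr\lesssim\int_0^1Y^2\,dr .
\]
The constants do not depend on $\lambda$. For large $\lambda$ we get $Y=0$, so $w=0$.
\end{proof}

\section{Invariant measures from ground states}\label{sec:meas}

In this section $q>0$ is real. Let $\mathcal H=H^1\cap L^{2q+2}$ and, for $m>0$,
\[
E_m=\inf\{E(u):u\in\mathcal H,\ M(u)=m\}.
\]

\subsection{Ground states}

\begin{lem}\label{lem:Q}
The infimum is attained at a function $Q_m\ge0$, and every minimizer has modulus $Q_m$. For some $\omega_m>0$,
\begin{equation}\label{EL}
-\Delta Q_m+Q_m^{2q+1}=\omega_mQ_m,\qquad\|Q_m\|_{H^2}\lesssim(1+m^q)\sqrt m .
\end{equation}
The maps $m\mapsto\omega_m$ and $m\mapsto Q_m\in H^s$, $s<2$, are continuous.
\end{lem}

\begin{proof}
A minimizer exists by Rellich's theorem and weak lower semicontinuity, and its modulus is again a minimizer. If $u_1,u_2$ are minimizers, then $z=(\frac12|u_1|^2+\frac12|u_2|^2)^{1/2}$ has mass $m$ and
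\[
|\nabla z|^2\le\tfrac12|\nabla u_1|^2+\tfrac12|\nabla u_2|^2 .
\]
As $t\mapsto t^{q+1}$ is strictly convex, $E(z)<E_m$ unless $|u_1|=|u_2|$. This defines $Q=Q_m$.

The equation in \eqref{EL} is the Euler--Lagrange equation, valid in $\mathcal H'$. Testing it against $Q$ gives
\begin{equation}\label{omega}
0<\omega_mm=\|\nabla Q\|_{L^2}^2+\|Q\|_{L^{2q+2}}^{2q+2}\le(2q+2)E(\sqrt m\,e_1)\lesssim m+m^{q+1}.
\end{equation}
Testing it against $v=(Q-\omega_m^{1/(2q)})_+$ gives $\|\nabla v\|_{L^2}^2=\int(\omega_m-Q^{2q})Qv\,dx\le0$. So $Q^{2q}\le\omega_m$ and $|\Delta Q|\le\omega_mQ$, which proves the $H^2$ bound.

Let $m_k\to m>0$ and $\frac32<s<2$. By the $H^2$ bound, $(Q_{m_k})$ is precompact in $H^s\subset L^\infty$. Any limit point is nonnegative and has mass $m$. Its energy is at most $\lim E(\sqrt{m_k/m}\,Q_m)=E_m$, so it equals $Q_m$. Continuity of $\omega_m$ follows from the equality in \eqref{omega}.
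\end{proof}

Define
\begin{equation}\label{flow}
\Sigma=\{e^{i\theta}Q_m:\theta\in\R,\ m>0\},\qquad\phi_tu_0=e^{-it\omega_{M(u_0)}}u_0\quad\text{for }u_0\in\Sigma .
\end{equation}
By \eqref{EL}, $t\mapsto\phi_tu_0$ solves \eqref{NLS}, and it is continuous and bounded in $H^2\subset L^\infty$. For $0\le\beta<2$, the set $\Sigma$ is $\sigma$-compact in $H^\beta$, the map $(t,u_0)\mapsto\phi_tu_0$ is continuous for the $H^\beta$ topology, and $\phi_t\Sigma=\Sigma$.

\subsection{The measure}

\begin{prop}\label{prop:mu}
Let $0<\beta\le\frac32$, $\cM\in\{\cM_1,\cM_2\}$ and $A_0>0$. There is a $\phi_t$-invariant probability measure $\mu$ on $\Sigma$ such that $\int\cM\,d\mu=A_0/2$ and $\mu(\|u\|_{H^\beta}>R)>0$ for all $R$. The laws of $M$ and $E$ under $\mu$ are absolutely continuous.
\end{prop}

\begin{proof}
The function $G(m)=\cM(Q_m)-A_0/2$ is finite and Borel. It is negative for small $m$, because $Q_m\to0$ in $H^2$. It is positive for large $m$, because $\cM(Q_m)\ge\|Q_m\|_{L^{2q+2}}^{2q+2}\gtrsim m^{q+1}$. Put
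\[
h_0(m)=\frac{e^{-m}}{1+|G(m)|},\qquad I_\pm=\int_0^\infty G_\pm h_0\,dm\in(0,\infty),\qquad h=c\,h_0\big(I_-\mathbf 1_{G>0}+I_+\mathbf 1_{G\le0}\big),
\]
where $G_\pm=\max(\pm G,0)$ and $c$ is chosen so that $\int h=1$. Then $h>0$ and $\int Gh=0$.

Let $\mu$ be the law of $e^{i\theta}Q_m$, where $m$ has density $h$ and $\theta$ is independent of $m$ and uniform modulo $2\pi$. The flow fixes $m$ and translates $\theta$, so $\mu$ is invariant. The identity for $\cM$ is the relation $\int Gh=0$. Large data have positive measure because $\|Q_m\|_{H^\beta}^2\ge m$ and $h>0$.

The law of $M$ is $h\,dm$. For $m<m'$ we have $E_m\le E(\sqrt{m/m'}\,Q_{m'})\le\frac m{m'}E_{m'}$, and therefore
\[
E_{m'}-E_m\ge(m'-m)\frac{E_{m'}}{m'}\ge\frac{\pi^2}2(m'-m).
\]
So $m\mapsto E_m$ has a Lipschitz inverse, and the law of $E$ gives no mass to Lebesgue null sets.
\end{proof}

\section{Almost sure GWP: integer powers and subcritical regularities}\label{sec:sub}

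\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\Sigma$ and $\phi_t$ from \eqref{flow}, and $\mu$ from Proposition \ref{prop:mu} with $\cM=\cM_1$. This gives (1), (3)--(6) and the existence in (2). Uniqueness follows from Proposition \ref{prop:uniq} if $q\ge2$, and from Proposition \ref{prop:cubic} with $U(t)=\phi_tu_0$ if $q=1$. Finally, $\|\phi_tu_0\|_{H^\beta}=\|u_0\|_{H^\beta}$. So (7) holds for $|t|\ge1$ with the constant $\|u_0\|_{H^\beta}/\xi(\ln2)$, and for all $t$ with the constant $\|u_0\|_{H^\beta}/\xi(0)$ if $\xi(0)>0$.
\end{proof}

\section{Almost sure GWP: real powers, critical and supercritical regularities}\label{sec:super}

Here $q>2$, and the exponent $\beta-$ lies in $(1,\beta)$.

\subsection{Conservation laws}

\begin{lem}\label{lem:cons}
Every solution $u\in\mathcal X$ conserves $M$ and $E$.
\end{lem}

\begin{proof}
We work on a compact time interval. Mass is conserved because $f(u)\in L^2_{t,x}$. Let $u_\eps=e^{\eps\Delta}u$. As $\eps\to0$, we have $u_\eps\to u$ in $L^b_{t,x}$ for all finite $b$. We also have $u_\eps\to u$ in $C_tH^{\beta-}$, so $\nabla u_\eps\to\nabla u$ in $L^\infty_tL^a_x$ for some $a>2$. The function $f$ is $C^1$ with $|Df(z)|\lesssim|z|^{2q}$, so the chain rule and H\"older's inequality give $f(u_\eps)\to f(u)$ in $L^2_tH^1$. Hence $R_\eps=f(u_\eps)-e^{\eps\Delta}f(u)\to0$ in $L^2_tH^1$. From $\partial_tu_\eps=i(\Delta u_\eps-f(u_\eps)+R_\eps)$ we obtain
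\[
\frac d{dt}E(u_\eps)=\langle-\Delta u_\eps+f(u_\eps),iR_\eps\rangle\longrightarrow0\quad\text{in }L^1_t .
\]
By continuity in $L^2$ and Fatou's lemma, $u(t)\in\mathcal H$ for every $t$. So $E(u_\eps(t))\to E(u(t))$ for every $t$, and $E(u(t))$ is constant.
\end{proof}

\subsection{Uniqueness and continuity}

\begin{lem}\label{lem:rigid}
Let $v$ be a solution with $v(0)=u_0\in\Sigma$. If $v(t)\in\mathcal H$, $M(v(t))=M(u_0)$ and $E(v(t))\le E(u_0)$ for all $t$, then $v(t)=\phi_tu_0$.
\end{lem}

\begin{proof}
Each $v(t)$ is a minimizer, so $|v(t)|=Q_{M(u_0)}$ by Lemma \ref{lem:Q}. Thus $v$ is bounded, and Lemma \ref{lem:gron} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
Take $\Sigma$ and $\phi_t$ from \eqref{flow}, and $\mu$ from Proposition \ref{prop:mu} with $\cM=\cM_2$. The solutions $\phi_tu_0$ lie in $\mathcal X$, and they are unique there by Lemmas \ref{lem:cons} and \ref{lem:rigid}. Invariance, (1)--(3) and Theorem \ref{thm3} follow from Section \ref{sec:meas}.

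For (4), Lemma \ref{lem:cons} shows that $v_k$ is bounded in $L^\infty(\R,\mathcal H)$, so $\partial_tv_k$ is bounded in $L^\infty(\R,H^{-2})$. The embedding $\mathcal H\subset H^s\cap L^p$ is compact for $s<1$ and $p<2q+2$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging to some $v$ in all these spaces, locally uniformly in time. The choice $p=2q+1$ shows that $v$ is a solution with datum $u_0$. Moreover $M(v(t))=M(u_0)$, and $E(v(t))\le\lim E(v_k(0))=E(u_0)$. By Lemma \ref{lem:rigid}, $v(t)=\phi_tu_0$, so the whole sequence converges.
\end{proof}

\appendix

\section{The fluctuation-dissipation measures}\label{app}

We show that Lemma \ref{lem:lin} and Proposition \ref{prop:uniq} also suffice for the measures of \cite[Sections 4--5]{SY}. The scheme is that of \cite{Bo,KS,Sy,SY}, and the local theory is arranged as in \cite{BGT,GLS}.

Let $q\in\N^+$ and $\max(1,s_c)<s<\beta\le\frac32$, where $s$ plays the role of $\beta-$. Let $\xi$ be an increasing concave bijection of $\R_+$, and let $\rho=3\xi^{-1}$. Fix numbers $a_n$ with $\sum n^2|a_n|^2<\infty$ and $\sum|a_n|^2=A_0>0$, and independent real Brownian motions $B_n$. Let $\Pi_N$ be the projection onto the modes $n\le N$. On its range, consider
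\begin{equation}\label{SDE}
du=i(\Delta u-\Pi_Nf(u))\,dt-\alpha e^{\rho(\|u\|_{H^s})}\big((-\Delta)^{\beta-1}u+\Pi_Nf(u)\big)dt+\sqrt\alpha\sum_{n\le N}a_ne_n\,dB_n .
\end{equation}
For $\alpha=0$ this equation conserves mass, so it has a smooth global flow $\phi^N_t$.

\begin{thm}
For $\alpha\in(0,1)$, \eqref{SDE} has stationary measures $\mu^N_\alpha$ such that the weak limit $\mu=\lim_{N\to\infty}\lim_{\alpha\to0}\mu^N_\alpha$ exists on $H^s$ along subsequences. For a suitable $\Sigma$, it satisfies (1)--(5) and (7) of Theorem \ref{thm1}. A countable mixture of such limits satisfies (1)--(7).
\end{thm}

\begin{proof}
\emph{Step 1: the measures.} Put $D(u)=e^{\rho(\|u\|_{H^s})}\big(\|u\|_{H^\beta}^2+\|u\|_{L^{2q+2}}^{4q+2}\big)$. For $u=\Pi_Nu$ and $g=\Pi_Nf(u)$ we have
\[
\langle-\Delta u,g\rangle=\langle\nabla u,\nabla f(u)\rangle\ge0,\qquad\|u\|_{L^{2q+2}}^{2q+2}=\langle g,u\rangle\lesssim\|g\|_{L^2}\|u\|_{L^{2q+2}} .
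\]
As $2\beta-2\le\beta$, it follows that
\[
\langle-\Delta u+g,(-\Delta)^{\beta-1}u+g\rangle\ge\tfrac12\|u\|_{H^\beta}^2+\tfrac12\|g\|_{L^2}^2\gtrsim\|u\|_{H^\beta}^2+\|u\|_{L^{2q+2}}^{4q+2}.
\]
By \eqref{en}, the It\^o correction for $E$ is at most $C\alpha(1+\|u\|_{L^{2q+2}}^{2q})$. So the generator $\mathcal A$ of \eqref{SDE} satisfies
\[
\mathcal AE\le\alpha(C-cD),\qquad\mathcal AM=\alpha\Big(\sum_{n\le N}|a_n|^2-2\cM_1\Big),
\]
with $C,c>0$ independent of $N$ and $\alpha$. The drift is locally Lipschitz, since $\rho$ is convex and increasing. At infinity, $E\to\infty$ and $\mathcal AE\to-\infty$. Under these conditions solutions are global, and the time-averaged laws of the solution starting at $0$ have a stationary limit point $\mu_\alpha^N$ \cite[Chapter 3]{Kh}. It\^o's formula and Fatou's lemma give
\begin{equation}\label{bal}
\int D\,d\mu^N_\alpha\le C/c,\qquad\int\cM_1\,d\mu^N_\alpha=\tfrac12\sum_{n\le N}|a_n|^2 .
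\end{equation}

These measures are thus tight on $H^s$. Extract $\mu^N_\alpha\rightharpoonup\mu^N$ and then $\mu^N\rightharpoonup\mu$. The bound on $D$ passes to the limits, so $\mu(H^\beta)=1$. The function $\cM_1$ is continuous on $H^s$ and bounded on bounded sets. Also $\cM_1/D\to0$ as $\|u\|_{H^\beta}\to\infty$, because $\|u\|_{H^{\beta-1}}^2\le\eps\|u\|_{H^\beta}^2+C_\eps\|u\|_{L^{2q+2}}^2$. Hence $\cM_1$ is uniformly integrable, and \eqref{bal} gives (5).

Letting $\alpha\to0$ in $\int\mathcal A\psi\,d\mu^N_\alpha=0$ yields $\int\partial_t(\psi\circ\phi^N_t)|_{t=0}\,d\mu^N=0$ for $\psi\in C_c^\infty$. Composition with $\phi^N_t$ preserves $C_c^\infty$, so $\mu^N$ is $\phi^N_t$-invariant.

\emph{Step 2: local theory.} Fix $p>\max(4,2q)$ with $\frac32-\frac2p<s$. For $\sigma\in\{s,\beta\}$ and $\tau\le1$, let $Z=C_tH^\sigma\cap L^p_tL^\infty_x$ on $[-\tau,\tau]$. Lemma \ref{lem:lin} gives $\|S(t)u_0\|_Z\lesssim\|u_0\|_{H^\sigma}$. Apply \eqref{KP} after an extension to $\R^3$ that is bounded on both $W^{\sigma,2}$ and $L^\infty$. This gives
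\begin{gather*}
\|f(u)\|_{H^\sigma}\lesssim\|u\|_{L^\infty}^{2q}\|u\|_{H^\sigma},\\
\|f(u)-f(v)\|_{L^1_tH^\sigma}\lesssim\tau^{1-2q/p}(\|u\|_Z+\|v\|_Z)^{2q}\|u-v\|_Z .
\end{gather*}
So there is $\kappa>0$ such that, for $\|u_0\|_{H^\sigma}\le R$ and $\tau=c(1+R)^{-\kappa}$, the Duhamel map is a contraction on the ball of radius $CR$ in $Z$. This holds with or without $\Pi_N$, uniformly in $N$. We obtain a continuous local flow $\phi_t$ on $H^s$ and on $H^\beta$. By the first estimate and Gronwall's inequality, an $H^\beta$ datum has the same lifespan in both spaces. Finally, $(1-\Pi_N)f(u)\to0$ in $L^1_tH^s$. So if $u^N_0=\Pi_Nu_0^N\to u_0$ in $H^s$, the second estimate gives $\phi^N_tu^N_0\to\phi_tu_0$ in $H^s$ throughout the lifespan of $u_0$.

\emph{Step 3: globalization.} By the bound on $D$, $\mu^N(\|u\|_{H^s}>\xi(j))\lesssim e^{-3j}$ for integers $j\ge1$. Concavity gives $\xi(j)\lesssim j$. Cover $[-e^j,e^j]$ by intervals of length $c(1+\xi(j))^{-\kappa}$. Invariance of $\mu^N$ and Step 2 give
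\begin{equation}\label{bad}
\mu^N\Big(\sup_{|t|\le e^j}\|\phi^N_tu\|_{H^s}>C\xi(j)\Big)\lesssim j^\kappa e^{-2j}.
\end{equation}
By Skorokhod's theorem there are random variables $u^N_0$ and $u_0$, with laws $\mu^N$ and $\mu$, such that $u_0^N\to u_0$ in $H^s$ almost surely. If $u_0^N$ avoids the event in \eqref{bad} for infinitely many $N$, then by Step 2 the solution $\phi_tu_0$ exists for $|t|\le e^j$, with $H^s$ norm at most $C\xi(j)$. By Fatou's lemma this fails with probability $O(j^\kappa e^{-2j})$. The Borel--Cantelli lemma gives $\mu(\Sigma)=1$ for the Borel set
\[
\Sigma=\Big\{u_0\in H^\beta:\ \phi_tu_0\text{ is global and }\sup_{t\in\R}\frac{\|\phi_tu_0\|_{H^s}}{\xi(\ln(2+|t|))}<\infty\Big\}.
\]
Here we used $\xi(Lx)\le L\xi(x)$ for $L\ge1$, which also yields $\phi_t\Sigma=\Sigma$ and (7). Since $\phi^N_tu^N_0$ has law $\mu^N$ and tends almost surely to $\phi_tu_0$, the measure $\mu$ is invariant. Uniqueness is Proposition \ref{prop:uniq}.

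For (6), let $\mu_k$ be such a limit with noise of size $kA_0/2$. The set $\Sigma$ does not depend on $k$, and $\sum_{k\ge1}k2^{-k}=2$. So $\sum_{k\ge1}2^{-k}\mu_k$ satisfies (1)--(5) and (7) with the given $A_0$. It is not carried by a ball of $H^\beta$, because $\cM_1$ is bounded on balls while $\int\cM_1\,d\mu_k\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} R. Anton, \emph{Cubic nonlinear Schr\"odinger equation on three dimensional balls with radial data}, Comm. Partial Differential Equations 33 (2008); arXiv:math/0608689.

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations d'ondes quasilin\'eaires et effet dispersif}, Int. Math. Res. Not. (1999).

\bibitem{BBL} R. Benguria, H. Brezis and E. H. Lieb, \emph{The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules}, Comm. Math. Phys. 79 (1981).

\bibitem{Bo} J. Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994).

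\bibitem{BB} J. Bourgain and A. Bulut, \emph{Almost sure global well-posedness for the radial nonlinear Schr\"odinger equation on the unit ball II: the 3D case}, J. Eur. Math. Soc. 16 (2014); arXiv:1302.5409.

\bibitem{BCGS} K. Buck, A. Carballeira, J. G\'omez-Serrano and J. Shi, \emph{Blow-up for energy supercritical defocusing nonlinear Schr\"odinger equations in dimensions three, four and five}, arXiv:2609.23685.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004).

\bibitem{CL} T. Cazenave and P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. 85 (1982).

\bibitem{Ch} S. Chatterjee, \emph{Invariant measures and the soliton resolution conjecture}, Comm. Pure Appl. Math. 67 (2014); arXiv:1203.4027.

\bibitem{Fu} D. Fujiwara, \emph{Concrete characterization of the domains of fractional powers of some elliptic differential operators of the second order}, Proc. Japan Acad. 43 (1967).

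\bibitem{GO} L. Grafakos and S. Oh, \emph{The Kato--Ponce inequality}, Comm. Partial Differential Equations 39 (2014).

\bibitem{GLS} S. Gueye, F. G. Longmou-Moffo and M. Sy, \emph{Probabilistic global-wellposedness for the energy-supercritical Schr\"odinger equations on compact manifolds}, arXiv:2502.08812.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, Oxford University Press.

\bibitem{Kh} R. Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{Ki} N. Kishimoto, \emph{Unconditional local well-posedness for periodic NLS}, J. Differential Equations 274 (2021); arXiv:1912.12704.

\bibitem{KS} S. Kuksin and A. Shirikyan, \emph{Randomly forced CGL equation: stationary measures and the inviscid limit}, J. Phys. A 37 (2004).

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

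\bibitem{LZ} Y. Luo and J. Zheng, \emph{Unconditional uniqueness for the cubic nonlinear Schr\"odinger equation in $H^{1/2}(\mathbb T^3)$}, arXiv:2610.34733.

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. 227 (2022).

\bibitem{St} M. Struwe, \emph{On uniqueness and stability for supercritical nonlinear wave and Schr\"odinger equations}, Int. Math. Res. Not. (2006).

\bibitem{Sy} M. Sy, \emph{Almost sure global well-posedness for the energy supercritical Schr\"odinger equations}, J. Math. Pures Appl. 154 (2021); arXiv:1905.03866.

\bibitem{SY} M. Sy and X. Yu, \emph{Almost sure global well-posedness for the energy supercritical NLS on the unit ball of $\R^3$}, arXiv:2007.00766.

\end{thebibliography}

\end{document}
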